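\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EB}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[A Short Proof of the Sharp Rate for KPZ]{A Short Proof of the Sharp Rate of Strong Convergence to the KPZ Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gerencs\'er, Hsu and Steele showed that the solutions of the renormalised KPZ equation with noise mollified at scale $\eps$ converge at the sharp rate $\eps^{1/2}$, and that the rescaled error converges in law to the solution of the linearised equation driven by an independent white noise. We give a short proof of their theorem in which no regularity structure is built. After the Cole--Hopf transform, the Gaussian Poincar\'e inequality shows that, up to an error of order $\eps$, mollifying the noise amounts to mollifying the Wiener chaos kernels of the limit. The rate and the law of the fluctuations can then be read off from the heat kernel.
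\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The solution of a singular stochastic PDE is a limit of renormalised approximations, and it is natural to ask how fast this limit is reached. For the KPZ equation \cite{KPZ}, Gerencs\'er, Hsu and Steele \cite{GHS} recently found both the size of the error and its asymptotic law. Their proof treats the equation for the rescaled error by regularity structures, in a borderline regime that the general theory does not cover. We prove the same theorem by elementary Gaussian analysis.

Let $\T$ be a circle of any fixed length, let $\xi$ be a space-time white noise on $\X=\R\times\T$, and write $\cL=\partial_t-\partial_x^2$. Fix a smooth, compactly supported $\rho\ge0$ on $\R^2$ which has integral one and is even in $x$. Set $\rho_\eps(t,x)=\eps^{-3}\rho(t/\eps^2,x/\eps)$ and $\xi_\eps=\rho_\eps*\xi$. Given $T>0$ and $\psi\in C^\vartheta(\T)$ with $\vartheta\in(0,1/2)$, let $h_\eps$ be the classical solution on $\Lambda=[0,T]\times\T$ of
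\begin{equation}\label{eq:kpz}
\cL h_\eps=(\partial_xh_\eps)^2+\xi_\eps-C_\eps,\qquad h_\eps(0,\cdot)=\psi,
\end{equation}
where $C_\eps$ is the BPHZ constant, recalled in \eqref{eq:C}. From the theory of singular SPDEs we take only the two qualitative facts which give a meaning to the objects in the theorem.
\begin{enumerate}
\item[(F1)] As $\eps\to0$, $h_\eps$ converges in probability to a continuous function $h$, uniformly on $\Lambda$ and in the parabolic H\"older space $C^{1/2-\kappa}([s,T]\times\T)$ for all $s,\kappa>0$. See \cite{H13,H14}, \cite[Chapter~15]{FH} and, for these topologies, \cite[Theorem~1.1]{HP}.
\item[(F2)] The BPHZ solution of a system of SPDEs is the limit in probability, as distributions, of the classical solutions obtained by mollifying the noises and adding the BPHZ counterterms \cite{BHZ,CH,BCCH}. The counterterms needed here are written out in Appendix~\ref{app}.
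\end{enumerate}

\begin{theorem}\label{thm}
Let $w_\eps=\eps^{-1/2}(h_\eps-h)$. For every $\kappa>0$,
\begin{equation}\label{eq:tight}
\lim_{M\to\infty}\sup_{\eps>0}\mathbb P\bigl(\|w_\eps\|_{C^{-\kappa}(\Lambda)}>M\bigr)=0,
\end{equation}
and the same holds with the norm of $L^p(\Lambda)$ for any $p<\infty$. As $\eps\to0$, the triple $(h_\eps,h,w_\eps)$ converges in law in $C^{1/2-\kappa}((0,T]\times\T)^2\times C^{-\kappa}(\Lambda)$ to $(h,h,w)$, where $w$ is the BPHZ solution of
\begin{equation}\label{eq:w}
\cL w=2\,\partial_xw\,\partial_xh+c_1\tilde\xi_1+c_2\tilde\xi_2,\qquad w(0,\cdot)=0.
\end{equation}
Here $(\tilde\xi_1,\tilde\xi_2)$ is any $\R^2$-valued space-time white noise independent of $\xi$, with possibly correlated components, and $c_1,c_2$ are any constants for which the white noise $\zeta=c_1\tilde\xi_1+c_2\tilde\xi_2$ has variance
\begin{equation}\label{eq:c}
c^2=\frac{2}{(2\pi)^2}\int_{\R^2}\Bigl(\frac{\eta^2}{\omega^2+\eta^4}\Bigr)^2\bigl(1-|\hat\rho(\omega,\eta)|^2\bigr)^2\,d\omega\,d\eta\in(0,\infty).
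\end{equation}
The limit $w$ is not almost surely zero, so the exponent $1/2$ cannot be improved.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.1]{GHS}. There $\hat\rho$ is real, and the covariance matrix of $(c_1\tilde\xi_1,c_2\tilde\xi_2)$, given in \cite[Proposition~5.2]{GHS}, has entries $2(2\pi)^{-2}\int\mathfrak m_i\mathfrak m_j$ with
\[
\mathfrak m_2=\frac{\eta^2}{\omega^2+\eta^4}(\hat\rho-1),\qquad \mathfrak m_1=\hat\rho\,\mathfrak m_2 .
\]
The four entries add up to \eqref{eq:c}. Since $\mathfrak m_1$ and $\mathfrak m_2$ are linearly independent, this choice has $c_1,c_2>0$ and noises that are not perfectly correlated. The choice $c_2=0$ gives the one-noise formulation suggested in \cite[Remark~1.2]{GHS}.
\end{remark}

\subsection{Other Techniques}
To our knowledge, the proof in \cite{GHS} is the only earlier one. It needs a modified Da Prato--Debussche ansatz, an extension of the spectral gap method, new algebraic identities and a tailored solution theory. In return, much of it should apply to other equations, whereas our argument depends on the Cole--Hopf transform \cite{BC,BG}. The possibility of a more classical proof is raised in \cite{GHS}, with reference to \cite{Par,DG}.

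The closest work in method is that of Gu and Tsai \cite{GT}, who reproved the qualitative Wong--Zakai theorem for the stochastic heat equation by the Feynman--Kac formula and a chaos expansion; see also \cite{HNS}. The use of the Clark--Ocone formula to find the renormalisation constant in Lemma~\ref{lem:key} is theirs. What we add there is a quantitative bound on conditional expectations.

The appearance of a new white noise from a second Wiener chaos is the mechanism of \cite{H25,GTo,GHS}. Limits of errors that solve a linearised equation with an independent noise are classical for SDEs \cite{KP}. Writing such a limit as a Malliavin derivative in the direction of the new noise is an idea found in the work of Bouleau \cite{Bou}.

\subsection{Strategy of Proof}
We work with $Z_\eps$, a deterministic multiple of $e^{h_\eps}$, and its limit $Z$. The chaos kernels of $Z$ are products of heat kernels. Those of $Z_\eps$ differ in two ways: they are mollified in each variable, and they carry a weight which comes from the interaction of a Brownian path with itself. The weight fluctuates at order one. However, the $n$th kernel only sees its conditional expectation given $n+1$ points of the path, and in Section~\ref{sec:FK} we show that this is $1+O(\eps\sqrt{n+1})$.

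Only the mollification then matters. Translating the heat kernel by $\eps$ changes it by $O(\eps^{1/2})$ in $L^2$, which gives the rate (Section~\ref{sec:bounds}). To leading order, just one heat kernel in each product is changed. The change is concentrated near the origin, and it merges the two noises at its ends into one new white noise (Section~\ref{sec:conv}). In Section~\ref{sec:proof} we take logarithms and identify the limit. Appendix~\ref{app} checks that the BPHZ constant adds no error larger than $\eps$.

\subsection{Notations and Conventions}
We write $z=(t,x)$, $|z|=|t|^{1/2}+|x|$, $\check f(z)=f(-z)$, $\Delta_af=f(\cdot+a)-f$ and $\hat f(\omega,\eta)=\int fe^{-i(\omega t+\eta x)}$. Compactly supported kernels on $\R^2$ are viewed on $\X$ by periodisation. The covariance $R_\eps=\rho_\eps*\check\rho_\eps$ of $\xi_\eps$ is even in $t$ and in $x$ separately. The norm of $L^2(\X^n)$ is $\|\cdot\|$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\Lambda)$. Unless stated otherwise $\eps\in(0,1]$. Implicit constants are uniform in $\eps$, in $z\in\Lambda$ and, in Sections~\ref{sec:FK} and~\ref{sec:bounds}, in the order $n$ of the chaos.

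The $C^{-\kappa}(\Lambda)$ norm of a function is the parabolic Besov--H\"older norm of its extension by zero, which dominates the other usual conventions. By H\"older's inequality $L^p(\Lambda)$ embeds into $C^{-3/p}(\Lambda)$, and hence compactly into $C^{-\kappa}(\Lambda)$ if $3/p<\kappa$.

We use the basic Gaussian calculus of \cite[Chapter~1]{Nua}. The multiple Wiener integrals $I_n$ with respect to $\xi$ satisfy $\E I_n(f)^2=n!\|\Sym f\|^2$. This is at most $n!\|f\|^2$, and it equals $\|f\|^2$ if $f$ is supported in $\{t_1>\dots>t_n\}$. On the $n$th chaos, $\|\cdot\|_{L^p(\Omega)}\le(p-1)^{n/2}\|\cdot\|_{L^2(\Omega)}$ for $p\ge2$. Let $\D$ be the Malliavin derivative with respect to $\xi$. If $F$ has chaos components $F_n$, then the Wiener integral $\zeta(\D F)$, taken conditionally on $\xi$, satisfies
\begin{equation}\label{eq:sharp}
\E\,\zeta(\D F)^2=c^2\,\E\|\D F\|^2=c^2\sum_nn\,\E F_n^2 .
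\end{equation}

We say that $X_\eps\to X$ \emph{stably} if $(G,X_\eps)\to(G,X)$ in law for every $\sigma(\xi)$-measurable $G$ with values in a Polish space. For random vectors it suffices that $\E[Ge^{is\cdot X_\eps}]\to\E[Ge^{is\cdot X}]$ for all $s$ and all integrable $\sigma(\xi)$-measurable $G$ \cite[Chapter~3]{HL}. By density one may take $G=e^{i\xi(g)}$ with $g\in L^2(\X)$.

\section{Reformulating the Equation via the Feynman--Kac Formula}\label{sec:FK}

Let $P$ be the heat kernel on $\X$ and let $u$ solve $\cL u=0$ with $u(0,\cdot)=e^\psi$, both extended by zero to negative times. Given functions $A_1,\dots,A_n,v$ on $\X$, define the \emph{chain}
\[
[A_1,\dots,A_n;v](z;z_1,\dots,z_n)=A_1(z-z_1)A_2(z_1-z_2)\cdots A_n(z_{n-1}-z_n)\,v(z_n).
\]
Its squared norm in the variables $z_1,\dots,z_n$ is $(A_1^2*\dots*A_n^2*v^2)(z)$. For $\mu>0$ put $\|A\|_\mu=\|e^{-\mu t}A\|$. Exponential weights distribute over convolutions, so
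\begin{align}
\bigl\|[A_1,\dots,A_n;v](z;\cdot)\bigr\|&\le e^{\mu t}\,\sup_{s,y}|e^{-\mu s}v(s,y)|\prod_i\|A_i\|_\mu,\label{eq:chain1}\\
\bigl\|[A_1,\dots,A_n;v]\bigr\|_{L^2(\Lambda\times\X^n)}&\le e^{\mu T}\,\|v\|_\mu\prod_i\|A_i\|_\mu.\label{eq:chain2}
\end{align}
Let $q(s)=\sup_xP(s,x)\lesssim1+s^{-1/2}$ and $\theta^2=\int_0^\infty e^{-2\mu s}q(s)\,ds$, so that $\|P\|_\mu\le\theta$. By choosing $\mu$ large we can make $\theta$ as small as we like. Bounds of the form $\lesssim\theta^n$ below therefore hold \emph{for every $\theta>0$}, with a constant depending on $\theta$, and they absorb polynomial factors in $n$.

Let $f_n=[P,\dots,P;u]$, with $n$ copies of $P$ and $f_0=u$. We usually suppress the argument $z$. By \eqref{eq:chain1}, $\|f_n\|\lesssim\theta^n$, so
\[
Z(z)=\sum_{n\ge0}I_n(f_n)
\]
converges in every $L^p(\Omega)$. This is the It\^o solution of the stochastic heat equation.

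Fix $z=(t,x)\in\Lambda$. Let $W$ be a standard Brownian motion independent of the noises, with expectation $\EB$, and let $B_r=x+\sqrt2W_r\in\T$. Its self-interaction is
\[
S=\iint_{0<r'<r<t}R_\eps(r-r',B_r-B_{r'})\,dr'\,dr.
\]
The next lemma is the main point of the proof.

\begin{lemma}\label{lem:key}
There are constants $\mathsf a,\mathsf b$, depending only on $\rho$, with the following property. Let $\lambda_\eps=\mathsf a/\eps+\mathsf b$ and $\Theta=e^{S-\lambda_\eps t}$. If $\cG$ is generated by the values of $W$ at $m\ge1$ times in $[0,t]$, then, uniformly in $m$ and in these times,
\[
\EB\bigl|\EB[\Theta\mid\cG]-1\bigr|^2\lesssim m\,\eps^2 .
\]
\end{lemma}

\begin{proof}
Choose $r_\eps$, a constant multiple of $\eps^2$, such that $R_\eps(s,\cdot)=0$ for $|s|\ge r_\eps$. Call a process $(X_v)_{v\in[0,t]}$ \emph{local} if $|X_v|\lesssim1$ and $X_v$ is a function of the increments of $W$ on $[v-r_\eps,v+r_\eps]$. For local $X$ and deterministic $e$,
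\begin{equation}\label{eq:local}
\Bigl\|\int_0^te(v)\,(X_v-\EB X_v)\,dv\Bigr\|_{L^4}\lesssim\eps\,\|e\|_{L^2(0,t)} .
\end{equation}
To see this, cut $[0,t]$ into consecutive intervals $J$ of length $2r_\eps$. The integral over $J$ is centred and bounded by a multiple of $\eps\|e\|_{L^2(J)}$. The integrals over the even-numbered intervals are independent, as are those over the odd-numbered ones. Finally, independent centred variables satisfy $\EB(\sum N_j)^4\le3(\sum\|N_j\|_{L^\infty}^2)^2$.

The Malliavin derivative of $S$ with respect to $W$ is
\[
\nabla_vS=\sqrt2\iint_{0<r'<v<r<t}\partial_xR_\eps(r-r',B_r-B_{r'})\,dr'\,dr .
\]
The integrand is $O(\eps^{-4})$ and vanishes unless $r$ and $r'$ are within $r_\eps$ of $v$, so $\nabla S$ is local. It changes sign under $W\mapsto-W$, so $\EB\nabla_vS=0$.

\emph{Step 1: the mean of $\Theta$.} By the Clark--Ocone formula, $S=\EB S+\int_0^tY_v\,dW_v$, where $Y_v=\EB[\nabla_vS\mid W_r,\,r\le v]$ is again local. We claim that
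\begin{equation}\label{eq:ab}
\EB S=\mathsf a\,t/\eps+O(\eps),\qquad \tfrac12\int_0^t\EB Y_v^2\,dv=\mathsf b\,t+O(\eps).
\end{equation}
Suppose first that $R_\eps$ is not periodised. By Brownian scaling, $\EB R_\eps(s,\sqrt2W_s)=\eps^{-3}\gamma(s/\eps^2)$ with $\gamma$ bounded and compactly supported. Integrating against $t-s$ gives the first formula, with $\mathsf a=\int_0^\infty\gamma$. Scaling also shows that for $v\in[r_\eps,t-r_\eps]$ the law of $Y_v$ depends on neither $v$ nor $\eps$, which gives the second. For small $\eps$, periodisation changes $R_\eps(s,\sqrt2W_s)$ and $\nabla_vS$ only if $W$ travels a distance of order one within a given interval of length $2r_\eps$. This has probability $O(\eps^N)$ for every $N$, so \eqref{eq:ab} follows.

Consequently $\Theta=\mathcal E\,e^{\mathcal R}$, where
\[
\mathcal E=\exp\Bigl(\int_0^tY_v\,dW_v-\tfrac12\int_0^tY_v^2\,dv\Bigr),\qquad
\mathcal R=\tfrac12\int_0^t(Y_v^2-\EB Y_v^2)\,dv+O(\eps).
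\]
As $Y$ is bounded, $\EB\mathcal E=1$, $\|\mathcal E\|_{L^4}\lesssim1$ and $|\mathcal R|\lesssim1$. By \eqref{eq:local}, $\|\mathcal R\|_{L^2}\lesssim\eps$. Hence
\[
\|\Theta\|_{L^4}\lesssim1,\qquad|\EB\Theta-1|=|\EB\,\mathcal E(e^{\mathcal R}-1)|\lesssim\eps .
\]

\emph{Step 2: the variance.} The $\sigma$-field $\cG$ is generated by at most $m$ independent standard Gaussians $N_i=\int e_i\,dW$, where the $e_i$ are orthonormal. As a function of these variables, $\EB[\Theta\mid\cG]$ has partial derivatives $\EB[\Theta\int e_i(v)\nabla_vS\,dv\mid\cG]$. The Gaussian Poincar\'e inequality $\operatorname{Var}F(N)\le\EB|\nabla F(N)|^2$ and \eqref{eq:local} give
\[
\operatorname{Var}\EB[\Theta\mid\cG]\le\sum_i\|\Theta\|_{L^4}^2\Bigl\|\int_0^te_i(v)\nabla_vS\,dv\Bigr\|_{L^4}^2\lesssim m\,\eps^2.\qedhere
\]
\end{proof}

With this choice of $\lambda_\eps$, define $Z_\eps$ by
\begin{equation}\label{eq:CH}
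h_\eps=\log Z_\eps+(\lambda_\eps-C_\eps)\,t .
\end{equation}
Then $\cL Z_\eps=(\xi_\eps-\lambda_\eps)Z_\eps$ and $Z_\eps(0,\cdot)=e^\psi$. The Feynman--Kac formula reads
\begin{equation}\label{eq:FK}
Z_\eps(z)=\EB\bigl[e^{\psi(B_t)}e^{\xi(g)-\lambda_\eps t}\bigr],\qquad g(y)=\int_0^t\rho_\eps\bigl((t-r,B_r)-y\bigr)\,dr .
\end{equation}
Let $M_\eps f(y)=\int f(y+a)\rho_\eps(a)\,da$. Since $\rho\ge0$, this is a contraction of $L^2(\X)$.

\begin{prop}\label{prop:wick}
The $n$th chaos component $Z_{\eps,n}$ of $Z_\eps$ satisfies
\[
\bigl\|Z_{\eps,n}(z)-I_n(M_\eps^{\otimes n}f_n)\bigr\|_{L^2(\Omega)}\lesssim\eps\,\theta^n .
\]
\end{prop}

\begin{proof}
We have $\|g\|^2=2S$, so $e^{\xi(g)-\lambda_\eps t}=\Theta\sum_nI_n(g^{\otimes n})/n!$. Ordering the $n$ time integrals in $g^{\otimes n}$ cancels the factor $n!$. Thus $Z_{\eps,n}(z)=I_n(M_\eps^{\otimes n}f_n^\eps)$, where $f_n^\eps$ is supported in $\{t>t_1>\dots>t_n>0\}$ and is given there by
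\[
f_n^\eps(z_1,\dots,z_n)=\pi_n\cdot\EB\bigl[e^{\psi(B_t)}\Theta\bigm|B_{t-t_i}=x_i,\ i\le n\bigr],\qquad\pi_n=\prod_{i=1}^nP(z_{i-1}-z_i),
\]
with $z_0=z$. The same formula with $1$ in place of $\Theta$ gives $f_n$.

Now fix the times and integrate $|f_n^\eps-f_n|^2$ over the $x_i$. One factor $\pi_n$ is the density of $(B_{t-t_i})_{i\le n}$, and we bound the other by $\prod_iq(t_{i-1}-t_i)$. Let $\cG$ be generated by $W_t$ and the $W_{t-t_i}$. Since $e^{\psi(B_t)}$ is bounded and $\cG$-measurable, Jensen's inequality and Lemma~\ref{lem:key} give
\[
\int_{\T^n}|f_n^\eps-f_n|^2\,dx_1\cdots dx_n\lesssim(n+1)\,\eps^2\prod_{i=1}^nq(t_{i-1}-t_i).
\]
The integral of the product over the ordered times is at most $e^{2\mu T}\theta^{2n}$. Hence $\|I_n(f_n^\eps-f_n)\|_{L^2(\Omega)}=\|f_n^\eps-f_n\|\lesssim\eps\theta^n$. Applying $M_\eps^{\otimes n}$ to the kernel does not increase the left-hand side, because it is a contraction which commutes with $\Sym$.
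\end{proof}

\section{Uniform Bounds for the Rescaled Error}\label{sec:bounds}

Set $V_\eps=\eps^{-1/2}(Z_\eps-Z)$ and let $V_{\eps,n}$ be its $n$th chaos component. The goal of this section is the following bound.

\begin{prop}\label{prop:bound}
We have $\|V_{\eps,n}(z)\|_{L^2(\Omega)}\lesssim\theta^n$. In particular, $\E|V_\eps(z)|^p\lesssim1$ for every $p<\infty$.
\end{prop}

We first record the effect of a small translation on $P$ and $u$.

\begin{lemma}\label{lem:heat}
For fixed $\mu>0$, uniformly over $|a|\lesssim\eps$ and $(t,x)\in\X$,
\[
\|\Delta_aP\|_\mu^2\lesssim\eps,\qquad\|\Delta_au\|_\mu^2\lesssim\eps^2\log(2/\eps),\qquad\bigl(P^2*(\Delta_au)^2\bigr)(t,x)\lesssim\eps\,e^{2\mu t}.
\]
\end{lemma}

\begin{proof}
For a large constant $C$, both differences vanish at times $s<-C\eps^2$. For $|s|\le C\eps^2$ we bound their two terms separately, using $\|P(s,\cdot)\|_{L^2(\T)}^2\le q(s)$ and $|u|\lesssim1$. For $s>C\eps^2$ we use the mean value theorem, the heat equation, and the bounds $\|\partial_x^jP(s,\cdot)\|_{L^2(\T)}^2\lesssim s^{-j-1/2}$ and $|\partial_x^ju(s,\cdot)|\lesssim s^{-j/2}$ for $j=1,2$. This gives the first claim, as well as
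\[
|\Delta_au(s,y)|^2\lesssim\frac{\eps^2}{\eps^2+|s|},
\]
which implies the second. Since $e^{-2\mu s}q(s)\lesssim s^{-1/2}$, the third follows from
\[
\sup_t\int_\R\frac{\eps^2\,ds}{|t-s|^{1/2}(\eps^2+|s|)}=\eps\,\sup_t\int_\R\frac{ds}{|t-s|^{1/2}(1+|s|)}\lesssim\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Let $M^{(j)}$ denote $M_\eps$ acting on the $j$th variable. We claim that
\begin{equation}\label{eq:tele}
\bigl\|I_n(M_\eps^{\otimes n}f_n-f_n)\bigr\|_{L^2(\Omega)}\le\sqrt n\sum_{j=1}^n\bigl\|(M^{(j)}-1)f_n\bigr\| .
\end{equation}
Let $G=n!\Sym f_n$ be the sum of $f_n$ over all permutations of its arguments. By telescoping and the symmetry of $G$, the left-hand side of \eqref{eq:tele} is
\[
(n!)^{-1/2}\|(M_\eps^{\otimes n}-1)G\|\le n\,(n!)^{-1/2}\|(M^{(1)}-1)G\|.
\]
For each $j$, there are $(n-1)!$ terms of $G$ in which $z_1$ is the $j$th argument of $f_n$. They prescribe different orderings of $t_2,\dots,t_n$, so their supports remain disjoint after $M^{(1)}-1$ is applied. Their sum then has norm $\sqrt{(n-1)!}\,\|(M^{(j)}-1)f_n\|$, and \eqref{eq:tele} follows.

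Next, $(M^{(j)}-1)f_n$ is an average over $|a|\lesssim\eps$ of the change in $f_n$ when $z_j$ is moved by $a$. Only the two factors containing $z_j$ are affected, so this change is
\[
[\dots,\Delta_{-a}P,\,P(\cdot+a),\dots;u]+[\dots,P,\,\Delta_aP,\dots;u].
\]
If $j=n$, the second affected factor is $u$ rather than $P$. By \eqref{eq:chain1} and Lemma~\ref{lem:heat}, each of these chains has norm $\lesssim\eps^{1/2}\theta^n$. For the chain ending in $\Delta_au$, apply \eqref{eq:chain1} with $n-1$ copies of $P$ and $v^2=P^2*(\Delta_au)^2$. Together with \eqref{eq:tele} and Proposition~\ref{prop:wick}, this proves the first claim. The second follows by hypercontractivity, on choosing $\theta<(p-1)^{-1/2}$.
\end{proof}

\section{Convergence of the Rescaled Error}\label{sec:conv}

In this section we show that $V_\eps$ converges to
\[
U(z)=\zeta\bigl(\D Z(z)\bigr)=\sum_{n\ge1}\zeta\bigl(\D I_n(f_n)\bigr).
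\]
By \eqref{eq:sharp} and hypercontractivity for the pair $(\xi,\zeta)$, the series converges in every $L^p(\Omega)$, uniformly in $z\in\Lambda$.

\subsection{Convergence to the New Noise}
Consider the kernels
\[
k_\eps=\eps^{-1/2}(P*R_\eps-P),\qquad k_\eps^\circ=\eps^{-1/2}(P*\rho_\eps-P).
\]

\begin{lemma}\label{lem:k}
Convolution with $k_\eps$ or $k_\eps^\circ$ has norm $O(\eps^{3/2})$ on $L^2(\X)$. Moreover $\|k_\eps\|\lesssim1$ and, for every $r>0$,
\[
\int_{|z|>r}k_\eps^2\to0,\qquad\int_\X k_\eps\,(k_\eps+\check k_\eps)\to c^2 .
\]
\end{lemma}

\begin{proof}
Both kernels are integrable, since $P(t,\cdot)$ converges exponentially fast to a constant. From $\cL k_\eps=\eps^{-1/2}(R_\eps-\delta)$ we get
\[
\hat k_\eps(\omega,\eta)=\eps^{3/2}\,\mathfrak m(\eps^2\omega,\eps\eta),\qquad\mathfrak m(\omega,\eta)=\frac{|\hat\rho(\omega,\eta)|^2-1}{i\omega+\eta^2},
\]
and likewise for $k_\eps^\circ$, with $\hat\rho$ in place of $|\hat\rho|^2$. As $\rho$ is even in $x$, we have $|\hat\rho-1|\lesssim1\wedge(|\omega|+\eta^2)$. In both cases, therefore, $|\mathfrak m|\lesssim(1+|\omega|+\eta^2)^{-1}$, which gives the operator bounds.

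By Plancherel's identity on $\X$, $\|k_\eps\|^2$ and $\frac12\|k_\eps+\check k_\eps\|^2=\int k_\eps(k_\eps+\check k_\eps)$ are Riemann sums in $\eta$, with mesh of order $\eps$, for $(2\pi)^{-2}\int|\mathfrak m|^2$ and $2(2\pi)^{-2}\int(\operatorname{Re}\mathfrak m)^2=c^2$ respectively. They converge because the integrals in $\omega$ are continuous in $\eta$ and $O((1+\eta^2)^{-1})$. Finally, the first derivatives of $P$ are square integrable away from the origin, so $\int_{|z|>r}k_\eps^2=O(\eps)$ for fixed $r$.
\end{proof}

For $\phi\in C_c(\X)$, set
\[
\chi_\eps^\phi(z,z')=\phi(z)\,k_\eps(z-z'),\qquad\zeta^\eps(\phi)=I_2(\chi_\eps^\phi).
\]
By Lemma~\ref{lem:k}, the operator with kernel $\Sym\chi_\eps^\phi$ has norm $O(\eps^{3/2})$.

\begin{lemma}\label{lem:noise}
We have $\zeta^\eps(\phi)\to\zeta(\phi)$ stably, jointly for finitely many $\phi\in C_c(\X)$.
\end{lemma}

\begin{proof}
By linearity in $\phi$, it suffices to find the limit of $\E e^{i\xi(g)+i\zeta^\eps(\phi)}$ for $g\in L^2(\X)$. Lemma~\ref{lem:k} and the continuity of $\phi*\check\phi$ give
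\[
\E\,\zeta^\eps(\phi)^2=\|\phi\|^2\|k_\eps\|^2+\int(\phi*\check\phi)\,k_\eps\check k_\eps\to c^2\|\phi\|^2 .
\]
In an eigenbasis of $\Sym\chi^\phi_\eps$ we have $\zeta^\eps(\phi)=\sum\alpha_j(N_j^2-1)$ and $\xi(g)=\sum g_jN_j$, with independent standard Gaussians $N_j$. Here $\max|\alpha_j|\to0$, $2\sum\alpha_j^2\to c^2\|\phi\|^2$ and $\sum g_j^2=\|g\|^2$. Therefore
\[
\E e^{i\xi(g)+i\zeta^\eps(\phi)}=\prod_j\frac{e^{-i\alpha_j}}{\sqrt{1-2i\alpha_j}}\exp\Bigl(\frac{-g_j^2}{2(1-2i\alpha_j)}\Bigr)\to e^{-\frac12\|g\|^2-\frac12c^2\|\phi\|^2}.\qedhere
\]
\end{proof}

\subsection{Convergence of the Full Expansion}

\begin{prop}\label{prop:conv}
We have $\langle V_\eps,\varphi\rangle\to\langle U,\varphi\rangle$ stably, jointly for finitely many $\varphi\in L^2(\Lambda)$.
\end{prop}

\begin{proof}
By linearity it suffices to treat one $\varphi$. By Proposition~\ref{prop:bound}, the tail of the series $\sum_n\langle V_{\eps,n},\varphi\rangle$ is small in $L^2(\Omega)$, uniformly in $\eps$. We thus only need finitely many $n$, and constants may now depend on $n$. By Proposition~\ref{prop:wick}, we may replace $V_{\eps,n}$ by $\eps^{-1/2}I_n(M_\eps^{\otimes n}f_n-f_n)$, which vanishes for $n=0$.

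\emph{Step 1: only one factor is changed.} Moving each $z_j$ by $a_j$ turns $f_n$ into
\[
[P+\Delta_{b_1}P,\dots,P+\Delta_{b_n}P;\,u+\Delta_{a_n}u],\qquad b_j=a_{j-1}-a_j,\quad a_0=0.
\]
Expand this by multilinearity. By \eqref{eq:chain2} and Lemma~\ref{lem:heat}, the terms which contain $\Delta_{a_n}u$, or at least two differences of $P$, are $o(\eps^{1/2})$. Now average over independent $a_j$ with density $\rho_\eps$. Then $b_1$ has density $\check\rho_\eps$ and the other $b_j$ have density $R_\eps$. Hence, in $L^2(\Lambda\times\X^n)$,
\begin{equation}\label{eq:lin}
\eps^{-1/2}(M_\eps^{\otimes n}f_n-f_n)=[k_\eps^\circ,P,\dots,P;u]+\sum_{j=2}^n[P,\dots,k_\eps,\dots,P;u]+o(1),
\end{equation}
where $k_\eps$ stands in the $j$th place.

\emph{Step 2: the changed factor is concentrated.} Integrating the first term of \eqref{eq:lin} against $\varphi(z)$ gives $(\check k_\eps^\circ*\varphi)(z_1)\,f_{n-1}(z_1;z_2,\dots,z_n)$. On its support $t_1\le T+O(1)$, so its norm is $O(\eps^{3/2})$ by \eqref{eq:chain1} and Lemma~\ref{lem:k}.

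In the $j$th term of the sum, use $y=z_{j-1}-z_j$ as a variable in place of $z_j$. The term becomes $k_\eps(y)$ times the chain $f_{n-1}$ in the remaining variables, except that one factor $P$ or $u$ is translated by $-y$. By \eqref{eq:chain2}, removing this translation causes an error of squared norm at most a constant times
\[
\int k_\eps(y)^2\bigl(\|\Delta_{-y}P\|_\mu^2+\|\Delta_{-y}u\|_\mu^2\bigr)\,dy .
\]
The bracket tends to zero as $y\to0$. It is bounded on the support of $k_\eps$, where the time coordinate of $y$ is bounded below. So the error tends to zero by Lemma~\ref{lem:k}.

For $F\in L^2(\X^m)$ define
\[
J_\eps F=\sum_{i=1}^mI_{m+1}\bigl(F(z_1,\dots,z_m)\,k_\eps(z_i-z_{m+1})\bigr),\qquad JF=\zeta\bigl(\D I_m(F)\bigr),
\]
and put $F_m=\int_\Lambda\varphi(z)f_m(z;\cdot)\,dz$. We have shown that $\langle V_{\eps,m+1},\varphi\rangle-J_\eps F_m\to0$ in $L^2(\Omega)$ for each $m\ge0$. On the other hand, $\langle U,\varphi\rangle=\sum_mJF_m$.

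\emph{Step 3: passing to the limit.} The maps $J_\eps$ and $J$ depend only on $\Sym F$, and they are bounded from $L^2(\X^m)$ to $L^2(\Omega)$, uniformly in $\eps$. By polarisation and density, we may therefore replace each $F_m$ by a finite linear combination of kernels $\phi^{\otimes m}$ with $\phi\in C_c(\X)$. For such a kernel, the product formula for multiple integrals gives
\[
J_\eps\phi^{\otimes m}=m\,I_{m+1}\bigl(\phi^{\otimes(m-1)}\otimes\chi_\eps^\phi\bigr)=m\,I_{m-1}(\phi^{\otimes(m-1)})\,\zeta^\eps(\phi)+O(\eps^{3/2})
\]
in $L^2(\Omega)$, because in every contraction the operator $\Sym\chi_\eps^\phi$ is applied to $\phi$. By Lemma~\ref{lem:noise}, these variables converge stably, and jointly, to $m\,I_{m-1}(\phi^{\otimes(m-1)})\,\zeta(\phi)=J\phi^{\otimes m}$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{Step 1: the constants.} Let $\beta_\eps=\lambda_\eps-C_\eps$ and fix $z\in\Lambda$ with $t>0$. By \eqref{eq:CH}, (F1) and Proposition~\ref{prop:bound}, the numbers $e^{-\beta_\eps t}=Z_\eps(z)e^{-h_\eps(z)}$ converge in probability to $Z(z)e^{-h(z)}$. The limit is thus a constant, and it is not zero because $\E Z(z)=u(z)>0$. So $\beta_\eps$ has a finite limit $\beta$, and $e^{h-\beta t}$ is a version of $Z$, which we use from now on.

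By Lemma~\ref{lem:C}, $\beta_\eps$ is a linear combination of $\eps^{-1}$, $\log\eps$ and $1$, up to an error $O(\eps)$. Since it converges, the first two coefficients vanish and $\beta_\eps=\beta+O(\eps)$. Hence
\begin{equation}\label{eq:log}
w_\eps=\eps^{-1/2}(\log Z_\eps-\log Z)+O(\eps^{1/2}).
\end{equation}

\emph{Step 2: the rate.} The family $(\sup_\Lambda|h_\eps|)_{\eps>0}$ is bounded in probability. As $\eps\to0$ this follows from (F1). For $\eps\ge\eps_0>0$, each derivative of $\rho_\eps$ is bounded in $L^2(\X)$, so $\E\sup_\Lambda|\xi_\eps|$ and, by \eqref{eq:C}, $C_\eps$ are bounded. The claim then follows from the maximum principle, which gives $|h_\eps|\le\|\psi\|_\infty+T(|C_\eps|+\sup_\Lambda|\xi_\eps|)$.

This disposes of $\eps>1$ in \eqref{eq:tight}. It also shows that $N_\eps=\sup_\Lambda(Z_\eps^{-1}\vee Z^{-1})$ is bounded in probability over $\eps\le1$. By \eqref{eq:log} and Taylor's formula,
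\[
|w_\eps|\le N_\eps|V_\eps|+O(\eps^{1/2}),\qquad|w_\eps-V_\eps/Z|\le\eps^{1/2}N_\eps^2V_\eps^2+O(\eps^{1/2}).
\]
By Proposition~\ref{prop:bound}, $w_\eps$ is therefore bounded in probability in every $L^p(\Lambda)$, which implies \eqref{eq:tight}. Moreover, $w_\eps-V_\eps/Z\to0$ in probability in $L^2(\Lambda)$.

\emph{Step 3: convergence in law.} Set $w=U/Z$, which lies in every $L^p(\Lambda)$ almost surely. Let $\varphi$ be smooth, and let $\Phi_m$ be the projection of $\varphi/Z$ onto the first $m$ vectors of an orthonormal basis of $L^2(\Lambda)$. Its coefficients are $\sigma(\xi)$-measurable, so Proposition~\ref{prop:conv} gives $\langle V_\eps,\Phi_m\rangle\to\langle U,\Phi_m\rangle$ stably. By the Cauchy--Schwarz inequality and Proposition~\ref{prop:bound}, $\langle V_\eps,\varphi/Z-\Phi_m\rangle\to0$ in probability as $m\to\infty$, uniformly in $\eps$. With Step~2, this shows that $\langle w_\eps,\varphi\rangle\to\langle w,\varphi\rangle$ stably.

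If $3/p<\kappa$, the compact embedding makes $(w_\eps)$ tight in the closure of $L^p(\Lambda)$ in $C^{-\kappa}(\Lambda)$. This is a separable space whose points are separated by smooth test functions. Hence $(h,w_\eps)\to(h,w)$ in law, and (F1) gives the convergence of the triple. By \eqref{eq:sharp}, $\E U(z)^2\ge c^2\|f_1(z;\cdot)\|^2>0$ for $t>0$, so $w$ is not almost surely zero.

\emph{Step 4: the equation for $w$.} By (F2) and Lemma~\ref{lem:trees}, the BPHZ solution of \eqref{eq:w} is the limit of the classical solutions of
\begin{equation}\label{eq:v}
\cL v_\eps=2\,\partial_xv_\eps\,\partial_xh_\eps+\rho_\eps*\zeta,\qquad v_\eps(0,\cdot)=0.
\end{equation}
Since $\partial_xZ_\eps=Z_\eps\partial_xh_\eps$, the product $U_\eps=Z_\eps v_\eps$ solves
\[
\cL U_\eps=(\xi_\eps-\lambda_\eps)U_\eps+Z_\eps\,(\rho_\eps*\zeta),\qquad U_\eps(0,\cdot)=0.
\]
The unique solution of this equation is obtained by replacing $\xi$ with $\xi+s\zeta$ in \eqref{eq:FK} and differentiating at $s=0$. That is,
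\[
U_\eps(z)=\EB\bigl[e^{\psi(B_t)}e^{\xi(g)-\lambda_\eps t}\,\zeta(g)\bigr]=\zeta\bigl(\D Z_\eps(z)\bigr).
\]
By \eqref{eq:sharp} and Proposition~\ref{prop:bound},
\[
\E|U_\eps(z)-U(z)|^2=c^2\eps\sum_nn\,\E V_{\eps,n}(z)^2\lesssim\eps .
\]
Also $1/Z_\eps\to1/Z$ uniformly, in probability. Hence $v_\eps\to U/Z=w$ in probability in $L^2(\Lambda)$, so $w$ is the BPHZ solution of \eqref{eq:w}.
\end{proof}

\appendix

\section{On the BPHZ Counterterms}\label{app}

The BPHZ prescription depends on a truncation $K$ of the heat kernel. As usual, $K$ is compactly supported, even in $x$, and annihilates polynomials of low degree, and $\cL K-\delta$ is smooth. Write $K'=\partial_xK$, $X=K'*\xi_\eps$ and $Y=K'*X^2$. We first specialise the general formula for counterterms. For the KPZ equation itself the outcome is well known, see \cite[Chapter~15]{FH}.

\begin{lemma}\label{lem:trees}
The BPHZ renormalisation of the system formed by the KPZ equation and \eqref{eq:w} consists of \eqref{eq:kpz} and \eqref{eq:v}, with
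\begin{equation}\label{eq:C}
C_\eps=\E\bigl[X^2+Y^2+4X\,K'*(XY)\bigr](0).
\end{equation}
\end{lemma}

\begin{proof}
By \cite[Section~2]{BCCH}, the counterterm of each equation is a sum over trees $\tau$ of negative degree. The summand is the BPHZ character $\ell(\tau)$, times the elementary differential $\Upsilon[\tau]$ of the nonlinearity, divided by a symmetry factor. Our noises are additive and our nonlinearities are quadratic in the gradient. So a contributing tree has noises exactly at its leaves, edges $K'$, and one or two children at each inner vertex.

Suppose there are $N$ leaves and $m$ vertices with one child. There are then $2N-2+m$ edges, and the degree is just below $N/2-2+m$ plus the degree of the polynomial decorations. If $m\ge1$, negative degree forces $m=1$ and no decorations. The number of edges is then odd, and $\ell(\tau)=0$ by the symmetry $x\mapsto-x$. If $m=0$, then $N\le4$, and $\Upsilon[\tau]$ is a constant, which vanishes unless $\tau$ is undecorated.

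In the equation for $w$, a tree with $m=0$ has exactly one leaf of type $\tilde\xi_1$ or $\tilde\xi_2$. Changing the sign of both these noises preserves the joint law, so $\ell(\tau)=0$. In the equation for $h$, the symmetry $\xi\mapsto-\xi$ leaves $N\in\{2,4\}$, that is, the three trees in \eqref{eq:C}. For these, $\ell(\tau)$ is minus the plain expectation. Indeed, the only proper subtree with nonzero character is that of $X^2$, and contracting it produces $K'*1=0$.
\end{proof}

\begin{lemma}\label{lem:C}
There are constants $a_1,a_2,a_3$ with $C_\eps=a_1/\eps+a_2\log\eps+a_3+O(\eps)$.
\end{lemma}

\begin{proof}
Let $Q=K'*(K')^\vee$ and $H=(K')^\vee*Q$, where ${}^\vee$ also denotes reflection. By Wick's formula and $\int K'=0$,
\begin{equation}\label{eq:wick}
C_\eps=\int QR_\eps+2\int Q\,(Q*R_\eps)^2+8\int K'\,(Q*R_\eps)(H*R_\eps).
\end{equation}

\emph{Step 1: the kernels near the origin.} The kernels $K'$, $Q$ and $H$ are compactly supported and smooth away from the origin. Let $p$ be the heat kernel on the line, and set
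\[
Q^0=\tfrac12(p+\check p),\qquad H^0=\tfrac14x\check p+\tfrac14\int_0^xp(|t|,y)\,dy .
\]
The functions $\partial_xp$, $Q^0$ and $H^0$ are smooth away from the origin and parabolically homogeneous of degrees $-2$, $-1$ and $0$. With $\cL^*=-\partial_t-\partial_x^2$, we have
\[
\cL\,\partial_xp=\partial_x\delta,\qquad\cL\cL^*Q^0=-\partial_x^2\delta,\qquad\cL^*H^0=-\partial_xQ^0 .
\]
For the last identity, note that $\cL^*$ maps the two terms of $H^0$ to $-\frac12\partial_x\check p$ and $-\frac12\partial_xp$. The kernels $K',Q,H$ satisfy the same three equations up to smooth functions. Since $\cL$ and $\cL^*$ are hypoelliptic, the remainders $K'-\partial_xp$, $Q-Q^0$ and $H-H^0$ are smooth near the origin. The last one vanishes at the origin, being odd in $x$. In particular, the first term of \eqref{eq:wick} has the form $a/\eps+b+O(\eps)$.

\emph{Step 2: the cubic terms.} The other two integrals in \eqref{eq:wick} have the form
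\[
F(\eps)=\int A_1\,(A_2*R_\eps)(A_3*R_\eps),
\]
where the homogeneous part of $A_i$ has degree $-d_i$, and $(d_1,d_2,d_3)$ is $(1,1,1)$ or $(2,1,0)$. So $\eps F'(\eps)$ is a sum of two such integrals, in each of which one $R_\eps$ is replaced by $\dot R_\eps=\eps\partial_\eps R_\eps$. This is the rescaling of a fixed test function that annihilates $1$ and $x$. If $A$ is one of the homogeneous parts and has degree $-d$, then scaling and Taylor's formula give
\[
|A|\lesssim|z|^{-d},\qquad|A*R_\eps|\lesssim(|z|+\eps)^{-d},\qquad|A*\dot R_\eps|\lesssim\eps^2(|z|+\eps)^{-d-2}.
\]
By Step~1, on a small ball $\{|z|\le r\}$ the corresponding remainder satisfies the same bounds with $d-1$ in place of $d$.

Now replace all three kernels in $\eps F'(\eps)$ by their homogeneous parts, and $\X$ by $\R^2$. Outside the ball, both the old and the new integrals are $O(\eps^2)$. Inside it, the error is at most a constant times
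\[
\int_{|z|\le r}\eps^2(|z|+\eps)^{-2}|z|^{-2}\,dz\lesssim\eps .
\]
The new integrals converge absolutely, and they do not depend on $\eps$ because $d_1+d_2+d_3=3$. Hence $\eps F'(\eps)=a+O(\eps)$ for some constant $a$. Integrating gives $F(\eps)=a\log\eps+b+O(\eps)$.
\end{proof}

\begin{thebibliography}{BCCH21}

\bibitem[BC95]{BC} L.~Bertini and N.~Cancrini. The stochastic heat equation: Feynman--Kac formula and intermittence. \emph{J. Stat. Phys.} 78 (1995).

\bibitem[BG97]{BG} L.~Bertini and G.~Giacomin. Stochastic Burgers and KPZ equations from particle systems. \emph{Comm. Math. Phys.} 183 (1997).

\bibitem[Bou06]{Bou} N.~Bouleau. An extension to the Wiener space of the arbitrary functions principle. \emph{C. R. Math. Acad. Sci. Paris} 343 (2006).

\bibitem[BCCH21]{BCCH} Y.~Bruned, A.~Chandra, I.~Chevyrev and M.~Hairer. Renormalising SPDEs in regularity structures. \emph{J. Eur. Math. Soc.} 23 (2021).

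\bibitem[BHZ19]{BHZ} Y.~Bruned, M.~Hairer and L.~Zambotti. Algebraic renormalisation of regularity structures. \emph{Invent. Math.} 215 (2019).

\bibitem[CH16]{CH} A.~Chandra and M.~Hairer. An analytic BPHZ theorem for regularity structures. arXiv:1612.08138.

\bibitem[DG26]{DG} K.~Dareiotis and M.~Gerencs\'er. It\^o perspective on variance renormalisation. arXiv:2603.22272.

\bibitem[FH20]{FH} P.~Friz and M.~Hairer. \emph{A Course on Rough Paths}. Second edition, Springer, 2020.

\bibitem[GHS26]{GHS} M.~Gerencs\'er, Y.-S.~Hsu and R.~Steele. The sharp rate of probabilistically strong convergence to the KPZ equation. arXiv:2609.02755.

\bibitem[GeT25]{GTo} M.~Gerencs\'er and F.~Toninelli. Weak coupling limit of KPZ with rougher than white noise. \emph{Electron. Commun. Probab.} 30 (2025).

\bibitem[GuT19]{GT} Y.~Gu and L.-C.~Tsai. Another look into the Wong--Zakai theorem for stochastic heat equation. \emph{Ann. Appl. Probab.} 29 (2019). arXiv:1801.09164.

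\bibitem[Hai13]{H13} M.~Hairer. Solving the KPZ equation. \emph{Ann. of Math.} 178 (2013).

\bibitem[Hai14]{H14} M.~Hairer. A theory of regularity structures. \emph{Invent. Math.} 198 (2014).

\bibitem[Hai25]{H25} M.~Hairer. Renormalisation in the presence of variance blowup. \emph{Ann. Probab.} 53 (2025).

\bibitem[HP15]{HP} M.~Hairer and \'E.~Pardoux. A Wong--Zakai theorem for stochastic PDEs. \emph{J. Math. Soc. Japan} 67 (2015).

\bibitem[HL15]{HL} E.~H\"ausler and H.~Luschgy. \emph{Stable Convergence and Stable Limit Theorems}. Springer, 2015.

\bibitem[HNS11]{HNS} Y.~Hu, D.~Nualart and J.~Song. Feynman--Kac formula for heat equation driven by fractional white noise. \emph{Ann. Probab.} 39 (2011).

\bibitem[KPZ86]{KPZ} M.~Kardar, G.~Parisi and Y.-C.~Zhang. Dynamic scaling of growing interfaces. \emph{Phys. Rev. Lett.} 56 (1986).

\bibitem[KP91]{KP} T.~Kurtz and P.~Protter. Wong--Zakai corrections, random evolutions, and simulation schemes for SDEs. In \emph{Stochastic Analysis}, Academic Press, 1991.

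\bibitem[Nua06]{Nua} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.

\bibitem[Par25]{Par} S.~Parekh. Intermediate disorder for directed polymers with space-time correlations. arXiv:2503.17888.

\end{thebibliography}
\end{document}
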